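\documentclass{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\AST}{AST}
\DeclareMathOperator{\gpDL}{DL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GIso}{GIso}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gpH}{H}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ker}{Ker}
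\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\MMT}{MMT}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[Sato-Tate group and change of base field]
{Connected components of the Sato-Tate group and change of base field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banaszak and Kedlaya decompose the Sato-Tate group of a motive of odd weight
over $K$ into cosets indexed by a Galois group $\Gal(K_0/K)$, and conclude that
the Sato-Tate conjectures over $K$ and over $K_0$ are equivalent. We give short
proofs of the decomposition, of the implication from $K$ to $K_0$, and of the
equivalence in the form given in their sequel, where $K_0$ is replaced by the
intermediate fields over which it is cyclic. The equidistribution argument is a
count of primes of degree one. It uses no representation theory and fewer
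hypotheses. We do not prove the implication from $K_0$ alone to $K$; we show
that it does not follow from the decomposition.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Se94} and \cite[Chapter 8]{Se12}, Serre attached to a motive over a
number field $K$ a compact Lie group $\ST_K$, in which the normalized Frobenius
classes are expected to be equidistributed. Banaszak and Kedlaya developed this
construction for abelian varieties in \cite{BK1} and for motives of odd weight
in \cite{BK2}. The component group of $\ST_K$ is the Galois group of a finite
extension $K_0/K$. The main theorem of \cite{BK2} is Theorem 6.12, which is
applied to motives in Theorem 11.14. It assumes the algebraic Sato-Tate
conjecture at one prime $l$, a condition on roots of unity and a condition on
homotheties, and it makes three assertions.
\begin{itemize}
\item[(A)] The algebraic Sato-Tate group $\AST_K$ and the group $\ST_K$ are
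disjoint unions of cosets of $\AST_{K_0}$ and $\ST_{K_0}$, indexed by
$\Gal(K_0/K)$ and represented by elements of the image of Galois.
\item[(B)] The Sato-Tate conjecture over $K$ implies the conjecture over $K_0$.
\item[(C)] The Sato-Tate conjecture over $K_0$ implies the conjecture over $K$.
\end{itemize}
The proof in \cite{BK2} ends once (A) is obtained. In the sequel
\cite[\S\S 10--11]{BK3}, the reduction is stated with a different converse.
\begin{itemize}
\item[(C$'$)] If the Sato-Tate conjecture holds over every intermediate field
$L$ with $K_0/L$ cyclic, then it holds over $K$.
\end{itemize}
The proof there, which is the closest earlier work known to us, goes through an
extension of Artin's induction theorem to compact groups and a series of lemmas
on primes and conjugacy classes.

This paper gives short proofs of (A), (B) and (C$'$), using no result of
\cite{BK1, BK2, BK3}. \emph{Apart from a special case, we do not prove}~(C),
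\emph{and to that extent we fall short of the statement printed in} \cite{BK2}.
We regard (C) as unproved. As we shall see, the conjecture over $K_0$ is
equivalent to a statement about the primes of $K$ that split completely in
$K_0$, and (A) does not control the distribution at the other primes. We do not
claim that (C) is false, since its conclusion is expected to hold for every
motive of odd weight. The chapters are arranged as follows.
\medskip

In chapter 2, we compute the component group of $G_{l,K,1}^{\alg}$. We use the
same cocharacter as \cite[Proposition 4.7]{BK2}, which follows
\cite[\S 8.3]{Se12}. One product decomposition (Lemma \ref{product}) takes the
place of the diagrams and the path argument.
\medskip

In chapter 3, we define the Sato-Tate groups and the Frobenius classes over the
fields between $K$ and $K_0$.
\medskip

In chapter 4, we show that the conjecture over such a field $L$ is exactly the
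conjecture over $K$ restricted to the conjugates of $\ST_L$ (Theorem
\ref{exact}). Both (B) and (C$'$) follow at once (Theorem \ref{main}), without
the conditions on roots of unity and homotheties. The count of primes is the one
by which Deuring \cite{Deu} and MacCluer \cite{Mac} reduced the Chebotarev
density theorem to cyclic extensions. No induction theorem is needed, because we
work with all continuous class functions and can therefore divide by a
permutation character. We end the chapter by examining (C).
\medskip

In chapter 5, which is independent of chapter 4, we prove (A). For $\AST_K$ this
takes a few lines. For $\ST_K$ the representatives must also be made to lie in a
compact subgroup, a point not discussed in \cite{BK2}.
\medskip

In chapter 6, we apply the results to motives for absolute Hodge cycles. Lemma
\ref{product} also gives the properties of the algebraic Sato-Tate group
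collected in \cite[Theorem 11.8]{BK2}.

\section{Monodromy groups of $l$-adic representations of odd weight}

Let $(V,\psi)$ be a nonzero rational polarized Hodge structure of odd weight $n$.
Write $\GIso$ for the group of similitudes of $\psi$, $\chi:\GIso\to\G_m$ for
the multiplier, and $\Iso:=\Ker\chi$. Thus $\chi(z\Id)=z^2$. Components of
algebraic groups are always geometric components.

Fix a number field $K$, a prime $l$, and an embedding $\iota:\Q_l\to\C$, through
which we take complex points of groups over $\Q_l$. Put $V_l:=V\otimes\Q_l$ and
$G_K:=\Gal(\overline K/K)$. Let $\rho_l:G_K\to\GIso(\Q_l)$ be a continuous
representation such that:
\begin{itemize}
\item[(a)] $\chi\circ\rho_l=\chi_c^{-n}$, where $\chi_c$ is the cyclotomic
character;
\item[(b)] $\rho_l$ is of Hodge-Tate type at the primes above $l$;
\item[(c)] at almost every prime $v$, of norm $q_v$, the representation is
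unramified and the eigenvalues of a geometric Frobenius element $\Fr_v$ are
algebraic numbers with all complex absolute values equal to $q_v^{n/2}$.
\end{itemize}
These are among the standing assumptions of \cite[\S 4]{BK2}. We discard once
and for all the primes above $l$, the exceptions to (c), and the primes over
them in extensions of $K$.

\begin{definition}
For $L/K$ finite, let $G_{l,L}^{\alg}$ be the Zariski closure of $\rho_l(G_L)$,
and put $G_{l,L,1}^{\alg}:=G_{l,L}^{\alg}\cap\Iso$. We abbreviate
$\cG:=G_{l,K}^{\alg}$ and $\cG_1:=G_{l,K,1}^{\alg}$. By density, the continuous
map $G_K\to\pi_0(\cG)$ is onto. Let $K_0$ be the fixed field of its kernel, so
that
\[
\Gamma:=\Gal(K_0/K)=\pi_0(\cG).
\]
\end{definition}

For $K\subset L\subset K_0$, the closed subgroup $G_{l,L}^{\alg}$ has finite
index in $\cG$ and so contains $\cG^\circ$. It is therefore the inverse image of
$\Gal(K_0/L)$ in $\cG$.

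\begin{lemma}\label{product}
Let $H$ be a closed subgroup of $\GIso$ over an algebraically closed field of
characteristic $0$. Assume that $H$ contains the homotheties and has a
cocharacter $h$ with $\chi(h(z))=z^n$. Then $\pi_0(H\cap\Iso)\to\pi_0(H)$ is an
isomorphism.
\end{lemma}

\begin{proof}
The cocharacter $\lambda(z):=z^{(1-n)/2}h(z)$ of $H$ satisfies
$\chi(\lambda(z))=z$. Hence $(g,z)\mapsto g\lambda(z)$ is an isomorphism of
varieties $(H\cap\Iso)\times\G_m\to H$, and $\G_m$ is connected.
\end{proof}

\begin{proposition}\label{components}
The group $\cG^\circ$ contains the homotheties, and
$\pi_0(\cG_1)\to\pi_0(\cG)=\Gamma$ is an isomorphism.
\end{proposition}

\begin{proof}
We check the two assumptions of Lemma \ref{product} over $\C_l$. Both checks are
standard. The first is due to Deligne (see \cite{Se77}), and the second is in
\cite[\S 1]{Se79}.

The semisimple part of $\rho_l(\Fr_v)$ lies in $\cG$. Diagonalize it, with
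eigenvalues $\alpha_i$. The algebraic group it generates is cut out of the
diagonal torus by the equations $\prod x_i^{a_i}=1$ for which
$\prod\alpha_i^{a_i}=1$. Taking absolute values gives $\sum a_i=0$, so the
homotheties satisfy all these equations.

Fix a prime of $K$ above $l$. The Hodge-Tate grading is functorial, is
compatible with duals and tensor products, and passes to subrepresentations.
Normalize it so that $\Q_l(-n)$ has degree $n$, and let $h(z)$ act by $z^i$ in
degree $i$ of $V_l\otimes\C_l$. By Chevalley's theorem, $\cG$ is the stabilizer
of a line in a sum of tensor spaces of $V_l$. This line is $G_K$-stable, hence
$h$-stable, so $h$ takes values in $\cG$. By (a), the map
$\psi:V_l\otimes V_l\to\Q_l(-n)$ is equivariant. It therefore respects the
gradings, which says that $\chi(h(z))=z^n$.
\end{proof}

\section{Sato-Tate groups and Frobenius classes}

In chapters 3--5 we assume the algebraic Sato-Tate conjecture for $K$ and $l$:
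there are a reductive group $\AST_K$ over $\Q$, not necessarily connected, and
an isomorphism
\begin{equation}\label{ast}
\cG_1\cong\AST_{K,\Q_l},
\end{equation}
which we treat as an identification. Let $\ST_K$ be a maximal compact subgroup
of $\AST_K(\C)$.

We use the following classical facts (\cite[Chapters XV, XVII]{Ho},
\cite[Chapter 5]{OV}). Let $A$ be a complex reductive group, $S$ a maximal
compact subgroup, and $P:=\exp(i\Lie S)$. Then $S$ is Zariski dense, every
compact subgroup of $A$ is conjugate into $S$, and $(k,X)\mapsto k\exp(iX)$ is a
homeomorphism $S\times\Lie S\to A$. It follows that $\pi_0(S)=\pi_0(A)$, and
that $S$ meets each open subgroup of $A$ in a maximal compact subgroup.

\begin{lemma}\label{conjugacy}
An element of $A$ lying in a compact subgroup is conjugate to an element of $S$,
which is unique up to conjugation in $S$.
\end{lemma}

\begin{proof}
Only uniqueness needs proof. Let $a,b\in S$ and $ga=bg$, with $g=kp$, $k\in S$,
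$p\in P$. Then $(ka)(a^{-1}pa)=(bk)p$. Since $S$ normalizes $P$, uniqueness of
the decomposition $A=SP$ gives $ka=bk$.
\end{proof}

By Proposition \ref{components}, we have $\pi_0(\ST_K)=\pi_0(\AST_K)=\Gamma$.

\begin{definition}\label{STL}
For $K\subset L\subset K_0$, let $\ST_L$ be the inverse image of $\Gal(K_0/L)$
in $\ST_K$. It is a maximal compact subgroup of $G_{l,L,1}^{\alg}(\C)$. In
particular $\ST_{K_0}=\ST_K^\circ$. We also put $\AST_{K_0}:=\AST_K^\circ$, so
that $\AST_{K_0,\Q_l}=G_{l,K_0,1}^{\alg}$.
\end{definition}

\begin{remark}
These are the groups prescribed by the algebraic Sato-Tate conjecture over $L$
and $K_0$. The identification of $\AST_{K_0}$ with $\AST_K^\circ$ is also the
one used in \cite[Theorem 6.12]{BK2}.
\end{remark}

Let $w$ be a prime of $L$. Writing $g_{\rm ss}$ for the semisimple part of $g$,
consider
\[
u(\Fr_w):=q_w^{-n/2}\rho_l(\Fr_w)_{\rm ss}.
\]
Homotheties and unipotent elements of $\cG$ lie in $\cG^\circ$, so $u(\Fr_w)$ is
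an element of $\cG(\C)$ with the same image in $\Gamma$ as $\Fr_w$. By (a) it
lies in $G_{l,L,1}^{\alg}(\C)$, and by (c) it lies in a compact subgroup. Since
$G_{l,L}^{\alg}(\C)=\C^\times G_{l,L,1}^{\alg}(\C)$, Lemma \ref{conjugacy} shows
that the elements of $\ST_L$ conjugate to $u(\Fr_w)$ under $G_{l,L}^{\alg}(\C)$
form one conjugacy class of $\ST_L$. We call it $s_w$.

Below, class functions are continuous and Haar measures have mass $1$. By the
prime ideal theorem, a number field has $(1+o(1))\,x/\log x$ primes of norm at
most $x$. So equidistribution of the classes $s_w$, ordered by norm, can be
stated as follows.

\begin{conjecture}[Sato-Tate conjecture over $L$]
For every class function $\varphi$ on $\ST_L$,
\begin{equation}\label{equi}
\lim_{x\to\infty}\frac{\log x}{x}\sum_{q_w\le x}\varphi(s_w)
=\int_{\ST_L}\varphi .
\end{equation}
\end{conjecture}

\section{Change of base field in the Sato-Tate conjecture}

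Let $K\subset L\subset K_0$. Given a class function $\varphi$ on the open
subgroup $\ST_L$, extend it by zero to $\ST_K$ and put
\[
(\Ind\varphi)(s):=\sum_{t\in\ST_L\backslash\ST_K}\varphi(tst^{-1}).
\]
This is a class function on $\ST_K$. By invariance of Haar measure,
\begin{equation}\label{integral}
\int_{\ST_K}\Ind\varphi=[\ST_K:\ST_L]\int_{\ST_K}\varphi=\int_{\ST_L}\varphi .
\end{equation}

\begin{lemma}\label{count}
For every prime $v$ of $K$,
\[
(\Ind\varphi)(s_v)=\sum_{w\mid v,\ q_w=q_v}\varphi(s_w).
\]
\end{lemma}

\begin{proof}
Let $F\in G_K$ be a Frobenius element at a prime $\bar v$ of $\overline K$ over
$v$. Choose $s=g\,u(F)\,g^{-1}$ in the class $s_v$. As $\ST_K$ meets every
component of $\cG(\C)$, we may take $g\in\cG^\circ(\C)$, and then $s$ and $F$
have the same image in $\Gamma$. Let $\tau$ run over representatives of
$G_L\backslash G_K$, and choose $t_\tau\in\ST_K$ with the same image in $\Gamma$
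as $\tau$. The $t_\tau$ represent $\ST_L\backslash\ST_K$.

The map $\tau\mapsto w:=(\tau\bar v)|_L$ identifies the orbits of $F$ on
$G_L\backslash G_K$ with the primes of $L$ over $v$, and the length of an orbit
is the residue degree. Hence the primes with $q_w=q_v$ correspond bijectively to
the $\tau$ with $\tau F\tau^{-1}\in G_L$, that is, with
$t_\tau st_\tau^{-1}\in\ST_L$. For such $\tau$, the element $\tau F\tau^{-1}$ is
a Frobenius element at $w$. Conjugation by
$t_\tau g\rho_l(\tau)^{-1}\in\cG^\circ(\C)$ carries
$u(\tau F\tau^{-1})=\rho_l(\tau)u(F)\rho_l(\tau)^{-1}$ to
$t_\tau st_\tau^{-1}$. So $s_w$ is the class of $t_\tau st_\tau^{-1}$, and the
two sums agree term by term.
\end{proof}

Let $U_L$ be the union of the conjugates of $\ST_L$ in $\ST_K$. It is a union of
components.

\begin{theorem}\label{exact}
The Sato-Tate conjecture holds over $L$ if and only if \eqref{equi} holds over
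$K$ for every class function on $\ST_K$ that vanishes outside $U_L$.
\end{theorem}

\begin{proof}
A prime of $L$ of norm at most $x$ and of residue degree greater than $1$ over
$K$ divides a rational prime $p\le\sqrt x$. There are at most $[L:\Q]\sqrt x$
such primes, so Lemma \ref{count} gives
\[
\sum_{q_w\le x}\varphi(s_w)=\sum_{q_v\le x}(\Ind\varphi)(s_v)+O(\sqrt x).
\]
By \eqref{integral}, it follows that \eqref{equi} holds for $\varphi$ over $L$
if and only if it holds for $\Ind\varphi$ over $K$.

It remains to see that the functions $\Ind\varphi$ are exactly the class
functions vanishing outside $U_L$. They clearly vanish there. Conversely, let
$f$ be such a class function. The class function $m:=\Ind 1$ is positive on
$U_L$. For $\varphi:=(f/m)|_{\ST_L}$ and $s\in U_L$, the sum defining
$(\Ind\varphi)(s)$ consists of $m(s)$ terms equal to $f(s)/m(s)$, and zeros.
Thus $\Ind\varphi=f$.
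\end{proof}

\begin{theorem}\label{main}
Assume {\rm (a)--(c)} and \eqref{ast}. The following are equivalent.
\begin{itemize}
\item[(1)] The Sato-Tate conjecture holds over $K$.
\item[(2)] It holds over every $L$ with $K\subset L\subset K_0$.
\item[(3)] It holds over every such $L$ for which $K_0/L$ is cyclic.
\item[(4)] It holds over some intermediate fields $L_1,\dots,L_r$ such that
every element of $\Gamma$ is conjugate into one of the groups $\Gal(K_0/L_i)$.
\end{itemize}
In particular, {\rm (B)} and {\rm (C$'$)} hold.
\end{theorem}

\begin{proof}
Theorem \ref{exact} gives (1)$\Rightarrow$(2), and
(2)$\Rightarrow$(3)$\Rightarrow$(4) is clear. Under (4), the sets $U_{L_i}$
cover $\ST_K$. They are open, closed and stable under conjugation. So every
class function on $\ST_K$ is a sum of class functions $f_i$ with $f_i$ vanishing
outside $U_{L_i}$, and Theorem \ref{exact} gives (1).
\end{proof}

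Let us now examine (C). Since $U_{K_0}=\ST_K^\circ$, Theorem \ref{exact} says
that the conjecture over $K_0$ is the conjecture over $K$ for functions
supported on the identity component. It involves only the classes $s_v$ at
primes that split completely in $K_0$. The next result says when this
information, together with the images of all the $s_v$ in $\Gamma$, is enough.

\begin{proposition}\label{limits}
For a conjugacy class $C\ne\{1\}$ of $\Gamma$, let $S_C$ be its inverse image in
$\ST_K$.
\begin{itemize}
\item[(1)] If every $S_C$ is a single conjugacy class, then {\rm (C)} holds.
\item[(2)] Otherwise there is a sequence of conjugacy classes $s_v'$ of $\ST_K$
which is not equidistributed, although $s_v'$ and $s_v$ have the same image in
$\Gamma$ for all $v$, and $s_v'=s_v$ for all $v$ that split completely in $K_0$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) A class function vanishing on $\ST_K^\circ$ then factors through $\Gamma$,
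so it satisfies \eqref{equi} by the Chebotarev density theorem. Theorem
\ref{exact} covers the class functions supported on $\ST_K^\circ$.

(2) Let $c$ be a conjugacy class properly contained in some $S_C$. Put
$s_v':=c$ if $s_v\subset S_C$, and $s_v':=s_v$ otherwise. Let $f$ be zero
outside $S_C$, and on $S_C$ let it be the distance to $c$ in a bi-invariant
metric. Then $f(s_v')=0$ for all $v$, but $\int f>0$.
\end{proof}

\begin{remark}
Case (1) includes the normalizer of $\mathrm{U}(1)$ in $\SU(2)$. Case (2) also
occurs under all the hypotheses of \cite[Theorem 6.12]{BK2}. Let $E/K$ be an
elliptic curve without complex multiplication over $\overline K$, let $E'$ be
its twist by a quadratic extension $L/K$, and take $H^1(E\times E')$. By Serre's
open image theorem \cite{Se72}, $G_L$ acts on $H^1(E_{\overline K},\Z_l)$
through all of $\GL_2(\Z_l)$ for large $l$. Hence
\[
\cG=\{(g,\pm g):g\in\GL_2\},\qquad K_0=L,\qquad \ST_K=\SU(2)\times\{\pm1\},
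\]
and \eqref{ast} and both assumptions of Theorem \ref{cosets} below hold for
large $l$. Here (C) would show, for an arbitrary number field $K$, that the
Sato-Tate law for $E$ at the primes split in $L$ implies the same law at the
inert primes. By Proposition \ref{limits}, this needs arithmetic information
beyond the structure of $\ST_K$ and the Chebotarev density theorem. We know of
no proof in this generality.
\end{remark}

\section{Galois representatives for the components of $\AST_K$ and $\ST_K$}

Put $\bar l:=l$ for $l$ odd and $\bar l:=8$ for $l=2$, so that
$(1+l\Z_l)^2=1+\bar l\Z_l$. Let $K(\mu_{\bar l}^{\otimes n})$ be the fixed field
of the kernel of $\chi_c^n$ modulo $\bar l$.

\begin{theorem}\label{cosets}
Assume {\rm (a)--(c)}, \eqref{ast}, and:
\begin{itemize}
\item[(1)] $K_0\cap K(\mu_{\bar l}^{\otimes n})=K$;
\item[(2)] $(1+l\Z_l)\Id\subset\rho_l(G_K)$.
\end{itemize}
Then every $\gamma\in\Gamma$ has a lift $\sigma_\gamma\in G_K$ with
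$\rho_l(\sigma_\gamma)\in\cG_1(\Q_l)$. For any such lifts,
\begin{equation}\label{ASTcosets}
\AST_{K,\Q_l}=\bigsqcup_{\gamma\in\Gamma}\rho_l(\sigma_\gamma)\AST_{K_0,\Q_l}.
\end{equation}
For a suitable choice of the lifts and of the embedding $\iota$,
\begin{equation}\label{STcosets}
\ST_K=\bigsqcup_{\gamma\in\Gamma}\iota(\rho_l(\sigma_\gamma))\ST_{K_0}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\nu:=\chi\circ\rho_l=\chi_c^{-n}$. Homotheties lie in $\cG^\circ$, so those
in (2) belong to $\rho_l(G_{K_0})$. Hence $\nu(G_{K_0})\supset1+\bar l\Z_l$. By
(1), $\gamma$ has a lift $\sigma$ with $\nu(\sigma)\in1+\bar l\Z_l$. Multiplying
by an element of $G_{K_0}$, we get a lift $\sigma_\gamma$ with
$\nu(\sigma_\gamma)=1$. Now \eqref{ASTcosets} is Proposition \ref{components}.

For \eqref{STcosets}, it suffices to arrange that
$\iota(\rho_l(\sigma_\gamma))\in\ST_K$ for all $\gamma$. Let $k$ be the
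algebraic closure of $\Q$ in $\Q_l$; we shall not change $\iota|_k$. Each
component of $\AST_K$ is defined over $\Q_l$, hence over $k$. Let $Y$ be the
product of all the components, a smooth, geometrically irreducible affine
$k$-variety. Let $Y_l\subset Y(\Q_l)$ be the set of tuples with entries in
$\rho_l(G_K)$, and $Y_\infty\subset Y(\C)$ the set of tuples with entries in
$\ST_K$.

We have just shown that the compact set $Y_l$ is nonempty. It is open, by
Bogomolov's theorem that the image of a Hodge-Tate representation $\rho_l$ is
open in $\cG(\Q_l)$ \cite[Th\'eor\`eme 1]{Bo}. The set $Y_\infty$ is a compact
connected real analytic manifold, Zariski dense in $Y_\C$. So the zeros of a
nonzero $f\in k[Y]$ are nowhere dense in both sets. As $k[Y]$ is countable,
Baire's theorem gives $y\in Y_l$ and $y'\in Y_\infty$ at which no nonzero
$f\in k[Y]$ vanishes. Then $f(y)\mapsto f(y')$ defines an embedding of the
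countable field $k(y)\subset\Q_l$ into $\C$. It extends to $\Q_l$, because $\C$
is algebraically closed and has transcendence degree $2^{\aleph_0}$ over any
countable subfield. Take this extension as $\iota$, and the entries of $y$ as
the $\rho_l(\sigma_\gamma)$.
\end{proof}

\begin{remark}
Some choice is necessary in \eqref{STcosets}: the image of $\rho_l$ may contain
a nontrivial unipotent element, and this lies in no compact subgroup of
$\cG_1(\C)$. The embedding is also left to be chosen in \cite[\S 5]{BK2}.
Chapter 4 is valid for every $\iota$.
\end{remark}

\section{Application to motives}

Let $M\ne0$ be a direct summand of $h^i(X)(m)$ in the category of motives for
absolute Hodge cycles over $K$ \cite[\S 6]{DM}, with $X$ smooth and projective
and $n=i-2m$ odd. Let $(V,\psi)$ be its polarized Betti realization and $\rho_l$
its $l$-adic realization. Condition (a) holds because the polarization is a
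morphism of motives. Conditions (b) and (c) hold for
$W_l:=H^i(X_{\overline K},\Q_l(m))$ by \cite{Fa} and \cite{De}, and they pass to
the summand $V_l$.

We recall the basic properties of the motivic Galois group $\MMT_K(M)$ from
\cite[\S 6]{DM}. It is a reductive subgroup of $\GIso$, it contains the
Mumford-Tate group $\MT(V,\psi)$, and its $\Q_l$-points contain $\rho_l(G_K)$.
The algebra $D:=\End(M_{\overline K})$ is an Artin submotive of
$M^\vee\otimes M$, so each element of $\MMT_K(M)$ acts on $D$, by conjugation,
as some element of $G_K$ does. The elements of $\Iso$ with this last property
form the twisted Lefschetz group $\gpDL_K(V,\psi,D)$. The Hodge group is
$\gpH(V,\psi):=(\MT(V,\psi)\cap\Iso)^\circ$.

\begin{definition}
Put $\AST_K(M):=\MMT_K(M)\cap\Iso$, and let $\ST_K(M)$ be a maximal compact
subgroup of $\AST_K(M)(\C)$.
\end{definition}

\begin{theorem}\label{motivic group}
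The group $\AST_K(M)$ is a reductive subgroup of $\gpDL_K(V,\psi,D)$, we have
$G_{l,K,1}^{\alg}\subset\AST_K(M)_{\Q_l}$, and
\[
\pi_0(\ST_K(M))=\pi_0(\AST_K(M))=\pi_0(\MMT_K(M)).
\]
If $\MT(V,\psi)=\MMT_K(M)^\circ$, then $\AST_K(M)^\circ=\gpH(V,\psi)$.
\end{theorem}

\begin{proof}
A closed normal subgroup of a reductive group is reductive. The two inclusions
and the last assertion follow by intersecting with $\Iso$. The group
$\MT(V,\psi)_\C$ contains the homotheties, since $n\neq0$, and the cocharacter
$h$ acting by $z^p$ on $V^{p,n-p}$, for which $\chi(h(z))=z^n$. So Lemma
\ref{product} applies to $\MMT_K(M)_\C$ and gives the second equality of
component groups. The first was recalled in chapter 3.
\end{proof}

\begin{theorem}\label{motivic main}
Assume that $G_{l,K,1}^{\alg}=\AST_K(M)_{\Q_l}$ for some $l$.
\begin{itemize}
\item[(1)] The Sato-Tate conjecture for $\rho_l$ holds over $K$ if and only if
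it holds over every intermediate field $L$ of $K_0/K$ with $K_0/L$ cyclic. In
that case it holds over $K_0$, with respect to $\ST_K(M)^\circ$.
\item[(2)] If moreover $K_0\cap K(\mu_{\bar l}^{\otimes n})=K$, and the image of
$G_K$ in $\GL(W_l)$ contains $(\Z_l^\times)^c\Id$ for some $c$ prime to $l$,
then the conclusions of Theorem \ref{cosets} hold for $\AST_K(M)$ and
$\ST_K(M)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{motivic group}, the assumption gives \eqref{ast}, so (1) is
Theorem \ref{main}. For (2), every element of the pro-$l$ group $1+l\Z_l$ is a
$c$-th power, and homotheties of $W_l$ restrict to homotheties of $V_l$. Hence
Theorem \ref{cosets} applies.
\end{proof}

\end{document}
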